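\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\half}{\tfrac12}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Small giant components in preferential attachment\\ networks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A preferential attachment network with power law exponent larger than three loses its giant component at a positive edge density. Eckhoff, M\"orters and Ortgiese showed that, at distance $\eps$ above this threshold, the giant component has relative size $\exp(-(c+o(1))/\sqrt{\eps})$, and they identified $c$. We give a short proof of their theorems for all concave attachment rules. We replace the local limit by a branching random walk without types, and compare its survival probability with a cosine plus a constant, using Taylor's formula. No change of measure, invariance principle, small deviation estimate or coarse-graining is needed. Along the way we obtain an explicit formula for the threshold.
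\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

In the Erd\H{o}s--R\'enyi graph the proportion of vertices in the giant component grows linearly as the edge density passes its critical value. In graphs that are built one vertex at a time, the giant emerges far more slowly. Bollob\'as, Janson and Riordan~\cite{BJR05} proved that the proportion is $\exp(-\Theta(1/\sqrt\eps))$ for the uniformly grown graph at distance $\eps$ above criticality, and Riordan~\cite{Rio05} found the constant by an analytic study of a multitype branching process. Jorritsma, Maillard and M\"orters~\cite{JMM25} have recently described the critical window for a family of such graphs with independent edges.
\smallskip

Networks with genuine preferential attachment are harder, because their edges are dependent. For a concave attachment rule, Dereich and M\"orters~\cite{DM13} showed that the size of the giant component is the survival probability of a killed branching random walk. This walk has uncountably many types, infinitely many children per particle and unbounded steps. Starting from there, Eckhoff, M\"orters and Ortgiese~\cite{EMO18} established slow emergence with the sharp constant. Theirs is the only proof we know in this generality. It follows the method of Gantert, Hu and Shi~\cite{GHS11}, and combines perturbation theory for compact operators, a spine construction, a version of Mogulskii's theorem for Markov chains, a truncated second moment argument and a coarse-grained Galton--Watson tree.
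\smallskip

We start from the same result of~\cite{DM13}, and replace the remainder of the argument by two observations. The first is that the types can be removed. The operator that governs the walk has rank two, and the particles of one distinguished type form an ordinary branching random walk which survives exactly when the original one does.
\smallskip

The second observation concerns the mean offspring operator $K$ of this walk, suitably tilted. There is a scale $\omega\asymp\sqrt\eps$ on which $K$ changes the function $x\mapsto\phi(\omega x)$ by a positive multiple of $\omega^2(\phi+\phi'')$, up to smaller terms. A cosine \emph{minus} a positive constant is therefore a strict supersolution, and a cosine \emph{plus} a positive constant is a strict subsolution. The former stays positive on an interval shorter than $\pi$, the latter on an interval longer than $\pi$. This gives matching bounds.
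\smallskip

Comparison with sub- and supersolutions is the approach of B\'erard and Gou\'er\'e~\cite{BG11} to the theorem of~\cite{GHS11}, building on ideas of Derrida and Simon~\cite{DS07} and of Mueller, Mytnik and Quastel~\cite{MMQ11}. Trigonometric test functions were already used for branching Brownian motion by Kesten~\cite{Kes78}. The proof in~\cite{BG11} constructs exact complex exponential solutions of the linearised equation and uses a uniqueness theorem for the nonlinear one. It requires binary branching and bounded steps, and its authors remark that the second condition may be hard to remove. Here the additive constant creates enough slack to absorb both the long steps and the nonlinearity, and we need neither exact solutions nor uniqueness. Observing a multitype process only at one type is a classical device, see for example~\cite{Don76}, and $2\times2$ matrices appear in the proofs of~\cite[Propositions~1.3 and~1.10]{DM13}, exactly for linear rules and as bounds in general.

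\subsection{Statement of results}

An \emph{attachment rule} is a concave function $f\colon\N_0\to(0,\infty)$ with $f(0)\le1$ and $f(1)-f(0)<1$. It is nondecreasing, and $\gamma:=\lim_{k\to\infty}f(k)/k$ exists. The associated network starts from a single vertex. When there are $N$ vertices a new one arrives and, independently for each existing vertex, sends an edge to it with probability $f(k)/N$, where $k$ is the current indegree of that vertex. Now keep each edge independently with probability $p$ and forget directions. The proportion of vertices in the largest component converges in probability, as $N\to\infty$, to a constant $\theta(p,f)$.
\smallskip

Suppose that $\gamma<\frac12$. For $\gamma<\alpha<1-\gamma$ let $\rho(\alpha)$ be the spectral radius of the operator $A_\alpha$ of~\cite{DM13}, recalled in~\eqref{eq:A} below, and let $\alpha^*$ be the minimiser of $\rho$. Then $\theta(p,f)>0$ precisely when $p>\pc:=1/\rho(\alpha^*)$. We prove the two main theorems of~\cite{EMO18}.

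\begin{theorem}\label{thm:perc}
If the attachment rule $f$ satisfies $\gamma<\frac12$ and $\theta(1,f)>0$, then
\[
\lim_{p\downarrow\pc}\sqrt{p-\pc}\,\log\theta(p,f)=-\sqrt{\frac{\pi^2\rho''(\alpha^*)}{2}}\;\alpha^*\pc .
\]
\end{theorem}

Quantities derived from an indexed attachment rule carry the same index.

\begin{theorem}\label{thm:rule}
Suppose the attachment rules $f_t$, $t\ge0$, decrease pointwise to $f$ as $t\to\infty$. If $\gamma_t<\frac12$ and $\theta(1,f_t)>0$ for every $t$, while $\theta(1,f)=0$, then
\[
\lim_{t\to\infty}\sqrt{\log\rho_t(\alpha_t^*)}\,\log\theta(1,f_t)=-\sqrt{\frac{\pi^2\rho''(\alpha^*)}{2}}\;\alpha^* .
\]
\end{theorem}

Lemma~\ref{lem:rho} gives an explicit formula for $\rho$ and shows that $\alpha^*=\frac12$ for every attachment rule. For linear rules we obtain the following form of~\cite[Corollary~1.3]{EMO18}.

\begin{corollary}[Linear attachment rules]\label{cor:lin}
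Let $D(\gamma,\beta):=\beta(1-\gamma)-(\frac12-\gamma)^2$ on $[0,\frac12)\times(0,1]$. If $(\gamma,\beta)$ tends to a zero of $D$ in this set through points with $D>0$, then
\[
\sqrt{D(\gamma,\beta)}\,\log\theta(1,\gamma\,\cdot+\beta)\longrightarrow-\frac\pi2 .
\]
\end{corollary}

Section~\ref{sec:prep} reduces both theorems to one statement, Proposition~\ref{prop:main}, removes the types and derives the Taylor expansion. The upper bound is proved in Section~\ref{sec:upper}, the lower bound in Section~\ref{sec:lower}, and the corollary in Section~\ref{sec:lin}. Apart from textbook facts, the only input to the proofs of the theorems is Theorem~\ref{thm:DM}. No result of~\cite{EMO18}, \cite{GHS11} or~\cite{BG11} is used.

\section{Proofs: General preparations}\label{sec:prep}

\subsection{The local limit}

Let $\xi_0,\xi_1,\ldots$ be independent standard exponential variables, and put
\begin{equation}\label{eq:T}
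T_k:=\sum_{j=0}^{k-1}\frac{\xi_j}{f(j)},\qquad \Pi:=\{T_1,T_2,\ldots\}.
\end{equation}
Thus $\Pi$ is the set of jump times of the birth process $(Z_t)$ that starts in $0$ and leaves state $k$ at rate $f(k)$. Its intensity is $m(t):=\E f(Z_t)$. For $t\ge0$ let $\Pi^t$ be $\Pi$ conditioned to contain $t$, with $t$ removed. This is the reduced Palm version of $\Pi$, so that for measurable $F\ge0$
\begin{equation}\label{eq:palm}
\int_0^\infty\E\big[F(t,\Pi^t)\big]\,m(t)\,dt=\E\sum_{t\in\Pi}F(t,\Pi\setminus\{t\}).
\end{equation}
The type space is $\cT:=[0,\infty)\cup\{\ell\}$, where $\ell$ is an extra symbol, and we set $\Pi^\ell:=\Pi$.
\smallskip

We describe the branching random walk of~\cite{DM13} in terms of the \emph{depth} of a particle, which is the negative of its position. A particle of type $\tau$ at depth $x$ has two independent families of children.
\begin{itemize}
\item Its \emph{left children} have depth $x+t$ and type $t$, where $t$ runs through a Poisson process on $(0,\infty)$ of intensity $e^{-t}m(t)\,dt$.
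\item Its \emph{right children} have depth $x-s$ and type $\ell$, where $s$ runs through a copy of $\Pi^\tau$.
\end{itemize}
Each child is retained independently with probability $p$, and from now on we only speak of retained children. In the \emph{killed} walk, particles of depth at most zero are removed with all their descendants. Let $u(x)$ be the probability that the killed walk, started from one particle of type $\ell$ at depth $x$, has infinitely many particles. In particular $u=0$ on $(-\infty,0]$.
\smallskip

For $g$ in the space $C(\cT)$ of bounded continuous functions, define
\begin{equation}\label{eq:A}
A_\alpha g(\tau):=g(\ell)\,\E\sum_{s\in\Pi^\tau}e^{-\alpha s}+\int_0^\infty g(t)\,e^{-(1-\alpha)t}m(t)\,dt,
\end{equation}
and let $\cI$ be the set of $\alpha\in(0,1)$ with $A_\alpha\one(0)<\infty$. The following is taken from Theorems~1.1 and~1.8, Remark~1.7 and Lemma~3.1 of~\cite{DM13}, together with the proof of Theorem~1.6 there for $p<1$.

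\begin{theorem}[Dereich and M\"orters]\label{thm:DM}
Let $f$ be an attachment rule and $p\in(0,1]$.
\begin{itemize}
\item[\rm(i)] $\theta(p,f)=\int_0^\infty e^{-x}u(x)\,dx$.
\item[\rm(ii)] For $\alpha\in\cI$, the operator $A_\alpha$ is bounded on $C(\cT)$. With $\rho(\alpha)$ its spectral radius, $\theta(p,f)=0$ if and only if $p\rho(\alpha)\le1$ for some $\alpha\in\cI$.
\end{itemize}
\end{theorem}

\subsection{The spectral radius}

All our integrability requirements follow from one estimate.

\begin{lemma}\label{lem:Y}
The sum $Y_\alpha:=\sum_{k\ge1}e^{-\alpha T_k}$ has a finite third moment if $\alpha>\gamma$, and infinite mean if $0<\alpha\le\gamma$.
\end{lemma}

\begin{proof}
If $\gamma<\gamma'<\alpha$, then $f(j)\le\gamma'j$ for large $j$. Hence
\[
\|e^{-\alpha T_k}\|_3=\prod_{j<k}\Big(1+\frac{3\alpha}{f(j)}\Big)^{-1/3}=O(k^{-\alpha/\gamma'}),
\]
which is summable. If $0<\alpha\le\gamma$, then $f(j)\ge\alpha j$, so $\E e^{-\alpha T_k}=\prod_{j<k}(1+\alpha/f(j))^{-1}$ is at least a positive multiple of $1/k$.
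\end{proof}

Since $\Pi^0$ is given by~\eqref{eq:T} with $f(\cdot+1)$ in place of $f$, it follows that $\cI=(\gamma,1-\gamma)$. We also see that
\[
a(\alpha):=\E\sum_{k}e^{-\alpha T_k}\qquad\text{and}\qquad b(\alpha):=\E\sum_{j\ne k}e^{-\alpha T_j-(1-\alpha)T_k}
\]
are finite and smooth on $(\gamma,\infty)$ and on $\cI$, respectively. By~\eqref{eq:palm},
\begin{equation}\label{eq:ab}
a(\alpha)=\int_0^\infty e^{-\alpha t}m(t)\,dt,\qquad
b(\alpha)=\int_0^\infty e^{-(1-\alpha)t}\,\E\Big[\sum_{s\in\Pi^t}e^{-\alpha s}\Big]m(t)\,dt.
\end{equation}

\begin{lemma}\label{lem:rho}
Let $\gamma<\frac12$. Then $\rho=\rho^+$ on $\cI$, where
\[
\rho^\pm(\alpha):=\frac{a(\alpha)+a(1-\alpha)}2\pm\sqrt{\Big(\frac{a(\alpha)-a(1-\alpha)}2\Big)^2+b(\alpha)} .
\]
The unique minimiser of $\rho$ is $\alpha^*=\frac12$, and $\rho''(\frac12)>0$. In particular $1/\pc=a(\frac12)+b(\frac12)^{1/2}$.
\end{lemma}

\begin{proof}
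We have $A_\alpha=JP$, where $P\colon C(\cT)\to\mathbb C^2$ and $J\colon\mathbb C^2\to C(\cT)$ are given by
\[
Pg=\Big(g(\ell),\int_0^\infty g(t)e^{-(1-\alpha)t}m(t)\,dt\Big),\qquad
J(y,z)(\tau)=y\,\E\sum_{s\in\Pi^\tau}e^{-\alpha s}+z .
\]
The operators $JP$ and $PJ$ have the same nonzero spectrum. By~\eqref{eq:ab},
\[
PJ=\begin{pmatrix}a(\alpha)&1\\ b(\alpha)&a(1-\alpha)\end{pmatrix},
\]
whose eigenvalues are $\rho^\pm(\alpha)$. As $b$ is convex and symmetric about $\frac12$, we get
\[
\rho(\alpha)\ge\half\big(a(\alpha)+a(1-\alpha)\big)+b(\half)^{1/2},
\]
with equality at $\frac12$. The right hand side is symmetric about $\frac12$ and has positive second derivative, which gives the remaining claims.
\end{proof}

Evaluating $\det(I-pPJ)$ in two ways, we record that
\begin{equation}\label{eq:det}
p^2b(\alpha)-\big(1-pa(\alpha)\big)\big(1-pa(1-\alpha)\big)=\big(p\rho(\alpha)-1\big)\big(1-p\rho^-(\alpha)\big).
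\end{equation}

\begin{lemma}\label{lem:cont}
Let $f_n\le\bar f$ be attachment rules with $\bar\gamma<\frac12$, and let $f_n\to f$ pointwise. Then, at every point of $(\bar\gamma,1-\bar\gamma)$, the functions $a_n,b_n$ and all their derivatives converge to those of $a,b$. Here $a=b=0$ if $f(0)=0$.
\end{lemma}

\begin{proof}
Use the same $\xi_j$ in~\eqref{eq:T} for all rules. The times $T_k$ for $f_n$ then converge to those for $f$, which are infinite if $f(0)=0$, and they are at least the times $\bar T_k$ for $\bar f$. Choose $\bar\gamma<\alpha'<\min\{\alpha,1-\alpha\}$. The derivatives of a given order of the summands in $a_n(\alpha)$ and $b_n(\alpha)$ are bounded by a constant times $e^{-\alpha'\bar T_k}$ and $e^{-\alpha'(\bar T_j+\bar T_k)}$, respectively. By Lemma~\ref{lem:Y}, dominated convergence applies.
\end{proof}

\subsection{A common form of the two theorems}

Call a sequence $(p_n,f_n)$ \emph{near critical} if the $f_n$ are as in Lemma~\ref{lem:cont} with $f(0)>0$, if $p_n\to p$, and if
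\[
\eps_n:=p_n\rho_n(\half)-1
\]
is positive and tends to zero. Then $p\rho(\frac12)=1$, and we set
\[
\sigma^2:=p\rho''(\half)>0\qquad\text{and}\qquad\omega_n:=\sqrt{2\eps_n}/\sigma .
\]

\begin{proposition}\label{prop:main}
Every near critical sequence satisfies $\omega_n\log\theta(p_n,f_n)\to-\pi/2$, that is,
\[
\sqrt{\eps_n}\,\log\theta(p_n,f_n)\longrightarrow-\frac12\sqrt{\frac{\pi^2\sigma^2}{2}} .
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:perc} and~\ref{thm:rule}, given the proposition]
Recall that all minimisers equal $\frac12$. For Theorem~\ref{thm:perc} take $f_n=f$ and any $p_n\downarrow\pc$. Then $\eps_n=(p_n-\pc)/\pc$ and $\sigma^2=\pc\rho''(\frac12)$, and the claim follows.

For Theorem~\ref{thm:rule} take $p_n=1$, $\bar f=f_0$, and the rules $f_{t_n}$ along any sequence $t_n\to\infty$. Theorem~\ref{thm:DM}(ii) gives $\rho_{t_n}(\frac12)>1$, so $f(0)>0$ by Lemmas~\ref{lem:rho} and~\ref{lem:cont}. It also gives $\rho(\frac12)\le1$.\footnote{The limit may have $f(1)-f(0)=1$. The network and $\rho$ are still defined, and our lemmas do not use the strict inequality. In this case apply Theorem~\ref{thm:DM}(ii) to the attachment rules $sf$ with $s<1$, whose networks can be coupled as subgraphs of that of $f$, and let $s\uparrow1$ using Lemma~\ref{lem:cont}.} As $\rho_{t_n}(\frac12)\to\rho(\frac12)$, the sequence is near critical. We conclude by noting that $\log\rho_{t_n}(\frac12)\sim\eps_n$ and $\sigma^2=\rho''(\frac12)$.
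\end{proof}

Until the end of Section~\ref{sec:lower} we fix a near critical sequence and take $n$ large. Since $pa(\frac12)=1-pb(\frac12)^{1/2}<1$, Lemma~\ref{lem:cont} allows us to fix $\alpha_0\in(\bar\gamma,\frac12)$ and $r\in(0,1)$ such that
\begin{equation}\label{eq:r}
p_na_n(\alpha)\le p_na_n(\alpha_0)\le r\qquad\text{for all }\alpha\ge\alpha_0 .
\end{equation}

\subsection{Removing the types}

Consider the walk with parameters $(p_n,f_n)$, at first without killing. The \emph{left cluster} of a particle of type $\ell$ consists of the particle itself and all descendants reached by left steps only. It is a Galton--Watson tree with mean offspring $p_na_n(1)\le r$, and so is finite almost surely. The right children of members of the cluster are the \emph{heirs} of the particle. They are its first descendants of type $\ell$. Let $\cX_n$ be the point process of their depths, relative to the depth of the particle. With heirs in the role of children, the particles of type $\ell$ form a single-type branching random walk with displacements $\cX_n$.
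\smallskip

Sort the heirs by the number $k$ of left steps that precede the right step. By~\eqref{eq:ab} and~\eqref{eq:r}, for $\alpha\in[\alpha_0,1-\alpha_0]$,
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_n(\alpha):=\E\sum_{X\in\cX_n}e^{\alpha X}
&=p_na_n(\alpha)+\sum_{k\ge1}\big(p_na_n(1-\alpha)\big)^{k-1}p_n^2b_n(\alpha)\\
&=p_na_n(\alpha)+\frac{p_n^2b_n(\alpha)}{1-p_na_n(1-\alpha)} .
\end{aligned}
\end{equation}
Here the factor $p_n^2b_n(\alpha)$ accounts for the last left step and the right step together.
\smallskip

Left steps increase the depth, so the left cluster of a living particle is not affected by the killing. Moreover, a particle has only finitely many living heirs. Therefore $u_n(x)$ is the probability that no generation of the single-type walk is empty, when it is started at $x$ and killed on $(-\infty,0]$. This has two consequences. First, by a union bound,
\begin{equation}\label{eq:union}
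u_n(x)\le\E\sum_{X\in\cX_n}u_n(x+X).
\end{equation}
Second, define a monotone map on measurable functions $g\colon\R\to[0,1]$ by
\[
\Phi_ng(x):=\one_{(0,\infty)}(x)\;\E\Big[1-\prod_{X\in\cX_n}\big(1-g(x+X)\big)\Big].
\]
Then $\Phi_n^k\one_{(0,\infty)}(x)$ is the probability that generation $k$ is nonempty, and it decreases to $u_n(x)$. If $g\le\Phi_ng$, then $g\le\one_{(0,\infty)}$, and so $g\le\Phi_n^kg\le\Phi_n^k\one_{(0,\infty)}$ for all $k$. Thus
\begin{equation}\label{eq:sub}
g\le\Phi_ng\quad\text{implies}\quad g\le u_n .
\end{equation}

\subsection{The Taylor expansion}

For bounded measurable $h\colon\R\to\R$ put
\[
K_nh(x):=\E\sum_{X\in\cX_n}e^{X/2}\,h(x+X).
\]

\begin{lemma}\label{lem:taylor}
Let $\phi$ be smooth with compact support, and let $h(x)=\phi(\omega_nx)$. Then, uniformly in $x\in\R$,
\[
K_nh(x)=h(x)+\sigma^2\omega_n^2\,(\phi+\phi'')(\omega_nx)+o(\omega_n^2).
\]
Moreover, $K_n\one=\psi_n(\frac12)\to1$.
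\end{lemma}

\begin{proof}
By~\eqref{eq:det} and~\eqref{eq:psi},
\[
\psi_n-1=(p_n\rho_n-1)\,c_n,\qquad\text{where }c_n(\alpha):=\frac{1-p_n\rho_n^-(\alpha)}{1-p_na_n(1-\alpha)} .
\]
By Lemma~\ref{lem:cont}, the functions $\rho_n$ and $c_n$ converge at $\frac12$, and so do their derivatives. The identity $1-pa(\frac12)=pb(\frac12)^{1/2}$ shows that $c_n(\frac12)\to2$. Since $\rho_n'(\frac12)=0$ and $2\eps_n=\sigma^2\omega_n^2$, the product rule gives
\[
\psi_n(\half)=1+\sigma^2\omega_n^2+o(\omega_n^2),\qquad\psi_n'(\half)=O(\omega_n^2),\qquad\psi_n''(\half)=2\sigma^2+o(1).
\]
Furthermore, $\E\sum_X|X|^3e^{X/2}$ is at most a constant times $\psi_n(\alpha_0)+\psi_n(1-\alpha_0)$, which is bounded in $n$. Taylor's formula for $\phi$ at $\omega_nx$ now yields
\[
K_nh(x)=\psi_n(\half)\,\phi(\omega_nx)+\omega_n\psi_n'(\half)\,\phi'(\omega_nx)+\half\omega_n^2\psi_n''(\half)\,\phi''(\omega_nx)+O(\omega_n^3),
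\]
uniformly in $x$, and the claim follows.
\end{proof}

In Sections~\ref{sec:upper} and~\ref{sec:lower} we drop the index $n$, so that $p,a,b,\omega,u,\cX,K,\Phi$ refer to $(p_n,f_n)$, and $\theta=\theta(p_n,f_n)$.

\section{Proofs: Upper bound}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:main}]
Fix $\lambda\in(0,\pi)$ and let $L:=\lambda/\omega$. The function
\[
\phi(y):=\cos\big(y-\tfrac\lambda2\big)-\half\cos\tfrac\lambda2
\]
takes values in $(0,1)$ on $[0,\lambda]$, and $\phi+\phi''$ is a negative constant. Multiplying by a smooth cut-off that equals one on $[0,\lambda]$, we may assume that $\phi$ has compact support and $0\le\phi\le1$ on $\R$. By Lemma~\ref{lem:taylor}, for large $n$ the function $h(x):=\phi(\omega x)$ satisfies
\[
Kh\le h-\omega^3\quad\text{on }[0,L],
\]
and $K\one\le2$.

Let $w(x):=e^{(L-x)/2}u(x)$. Then~\eqref{eq:union} reads $w\le Kw$, and $w\le1$ outside $[0,L]$. The number $M:=\sup_{[0,L]}w/h$ is finite, and $w\le Mh+1$ on all of $\R$. Hence
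\[
w\le Kw\le M\,Kh+K\one\le Mh-(M\omega^3-2)\qquad\text{on }[0,L].
\]
If $M\omega^3>2$, then dividing by $h\le1$ and taking the supremum gives $M\le M-(M\omega^3-2)$, which is absurd. So $M\le2\omega^{-3}$, and $w\le3\omega^{-3}$ everywhere. By Theorem~\ref{thm:DM}(i),
\[
\theta=e^{-L/2}\int_0^\infty e^{-x/2}w(x)\,dx\le6\,\omega^{-3}e^{-\lambda/(2\omega)} .
\]
Thus $\limsup_n\omega\log\theta\le-\lambda/2$, and we let $\lambda\uparrow\pi$.
\end{proof}

\section{Proofs: Lower bound}\label{sec:lower}

\subsection{A moment estimate}

To linearise $\Phi$ we need a moment of order larger than one for a single generation. Put $q:=2(1-\alpha_0)\in(1,2)$ and $W:=\sum_{X\in\cX}e^{X/2}$.

\begin{lemma}\label{lem:W}
The moments $\E W^q$ are bounded in $n$.
\end{lemma}

\begin{proof}
Let $S$ be the sum of the points of a Poisson process on $(0,\infty)$ with intensity $\mu$. The Mecke equation~\cite[Theorem~4.1]{LP17}, followed by subadditivity and concavity of $y\mapsto y^{q-1}$, gives
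\begin{equation}\label{eq:poisson}
\E S^q=\int y\,\E\big[(y+S)^{q-1}\big]\,\mu(dy)\le\int y^q\,\mu(dy)+(\E S)^q .
\end{equation}
Write $W=\sum_{k\ge0}W_k$, where $W_k$ is the contribution of the heirs reached after $k$ left steps. Below, $C$ denotes constants that do not depend on $k$ or $n$. As in~\eqref{eq:psi}, we have $\E W_k\le Cr^k$. Since $f_n\le\bar f$, Lemma~\ref{lem:Y} gives $\E Y_{\alpha_0}^3\le C$, and in particular $\E W_0^q\le\E Y_{1/2}^q\le C$.

For $k\ge1$, the variable $W_k$ is a sum of terms $e^{t/2}V_t$. Here $t$ runs through the displacements of the left children, a Poisson process of intensity $pe^{-t}m(t)\,dt$, and the $V_t$ are independent marks. As $1-q/2=\alpha_0$, inequality~\eqref{eq:poisson} gives
\[
\E W_k^q\le p\int_0^\infty e^{-\alpha_0t}\,\E[V_t^q]\,m(t)\,dt+Cr^k .
\]
If $k=1$, then $V_t\le\sum_{s\in\Pi^t}e^{-s/2}$, and by~\eqref{eq:palm} the integral is at most $\E[Y_{\alpha_0}Y_{1/2}^q]\le\E Y_{\alpha_0}^{1+q}\le C$. If $k\ge2$, then $V_t$ has the law of $W_{k-1}$, because the law of the left children does not depend on the type of their parent. So~\eqref{eq:r} gives $\E W_k^q\le r\,\E W_{k-1}^q+Cr^k$. By induction $\E W_k^q\le Ckr^k$ for $k\ge1$, and Minkowski's inequality completes the proof.
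\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:main}]
Fix $\lambda\in(\pi,2\pi)$ and let $L:=\lambda/\omega$. The function
\[
\phi(y):=\half\Big(\cos\big(y-\tfrac\lambda2\big)-\cos\tfrac\lambda2\Big)
\]
is positive on $(0,\lambda)$ and negative just outside $[0,\lambda]$, and now $\phi+\phi''$ is a positive constant. Multiplying by a smooth cut-off that equals one on $[0,\lambda]$, we may assume that $\phi$ has compact support, that $\phi\le1$, and that $\phi\le0$ outside $(0,\lambda)$. By Lemma~\ref{lem:taylor}, for large $n$ the function $h(x):=\phi(\omega x)$ satisfies
\[
Kh\ge h+\omega^3\quad\text{on }[0,L].
\]
With $\kappa:=\omega^{4/(q-1)}$ and $h^+:=\max\{h,0\}$, define
\[
g(x):=\kappa\,e^{(x-L)/2}\,h^+(x).
\]
Then $0\le g\le\kappa\le1$, and $g$ vanishes outside $(0,L)$. We claim that $g\le\Phi g$ for large $n$.

Fix $x\in(0,L)$, and put $z:=\kappa e^{(x-L)/2}\le\kappa$ and $S:=\sum_{X\in\cX}g(x+X)$. Then
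\[
S\le zW\qquad\text{and}\qquad\E S=z\,Kh^+(x)\ge z\,Kh(x)\ge g(x)+z\omega^3 .
\]
Since $1-e^{-s}\ge s-s^q$ for all $s\ge0$, and $z^{q-1}\le\omega^4$, we obtain
\[
\Phi g(x)\ge\E\big[1-e^{-S}\big]\ge\E S-z^q\,\E W^q\ge g(x)+z\big(\omega^3-\omega^4\,\E W^q\big).
\]
By Lemma~\ref{lem:W} the last bracket is positive for large $n$, which proves the claim.

By~\eqref{eq:sub} we have $u\ge g$. As $\phi(0)=0<\phi'(0)$, we have $h\ge\omega^2$ on $[1,2]$ for large $n$. So, by Theorem~\ref{thm:DM}(i),
\[
\theta\ge\int_1^2e^{-x}g(x)\,dx\ge e^{-1}\kappa\,\omega^2\,e^{-\lambda/(2\omega)} .
\]
Since $\kappa$ is a fixed power of $\omega$, it follows that $\liminf_n\omega\log\theta\ge-\lambda/2$. Letting $\lambda\downarrow\pi$ completes the proof of Proposition~\ref{prop:main}, and hence of Theorems~\ref{thm:perc} and~\ref{thm:rule}.
\end{proof}

\section{Proofs in the linear case}\label{sec:lin}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
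For $f(k)=\gamma k+\beta$ we have $m(t)=\beta e^{\gamma t}$, and $\Pi^t$ has intensity $(\beta+\gamma)e^{\gamma s}\,ds$ for every $t\ge0$, see~\cite[Section~1.4.2]{DM13}. By~\eqref{eq:ab},
\[
a(\alpha)=\frac{\beta}{\alpha-\gamma},\qquad b(\alpha)=\frac{\beta(\beta+\gamma)}{(\alpha-\gamma)(1-\alpha-\gamma)} .
\]
In particular $\rho^-(\frac12)\le0$. For $\alpha$ near $\frac12$, identity~\eqref{eq:det} with $p=1$ becomes
\[
\rho(\alpha)-1=\Big(D(\gamma,\beta)+\big(\alpha-\half\big)^2\Big)R(\alpha),
\]
where $1/R(\alpha)=(\alpha-\gamma)(1-\alpha-\gamma)(1-\rho^-(\alpha))$. The function $R$ is positive and smooth near $\frac12$, and $R(\frac12)$ is continuous in $(\gamma,\beta)$.

Take a sequence $(\gamma_n,\beta_n)$ as in the corollary, and write $D_n=D(\gamma_n,\beta_n)$. With $p_n=1$ and $\bar f(k)=1+k\sup_n\gamma_n$, it is near critical. We have $\eps_n\sim D_nR(\frac12)$ and $\sigma^2=2R(\frac12)$, where $R$ refers to the limit. Hence $\omega_n^2\sim D_n$, and Proposition~\ref{prop:main} gives the claim.
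\end{proof}

On the curve $D=0$ we have $\partial_\beta D=1-\gamma$ and $\partial_\gamma D=\sqrt{\beta^2+2\beta}$. Varying one parameter at a time therefore gives the constants $-\pi/(2\sqrt{1-\gamma})$ and $-\pi/(2(\beta^2+2\beta)^{1/4})$ of~\cite[Corollary~1.3]{EMO18}.

\end{document}
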